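# Optimal off-diagonal singular value bounds for algebraic Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massei and Saluzzi proved that the solution of a Riccati equation with quasiseparable coefficients has exponentially decaying off-diagonal singular values, under a hypothesis on a family of closed-loop matrices. We double their exponent under a weaker hypothesis and show that the new exponent is optimal. We then remove the hypothesis. For arbitrary positive semidefinite $F$ and $Q$ we give an explicit, dimension-free bound that does not involve the condition number of $F$. Its exponent is sharp up to an absolute constant. Finally, we determine the worst-case decay up to polynomial factors: it is governed by the closed-loop eigenvalues of $2\times2$ problems.

## 1. Setting and previous results

Consider
$$A^*X+XA-XFX+Q=0 \tag{1}$$
with $F,Q,X$ Hermitian, and put
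$$C=A-FX,\qquad H=\begin{bmatrix}A&-F\\-Q&-A^*\end{bmatrix}.$$
The solution is *stabilizing* if the spectrum of the closed-loop matrix $C$ lies in $\mathbb C^-=\{\Re z<0\}$. We write $W(\cdot)$ for the numerical range, $\|\cdot\|$ for the spectral norm and $\kappa(\cdot)$ for the condition number. If $W(A)\subset\mathbb C^-$ and $F,Q\ge0$, there is a unique stabilizing solution, and $X\ge0$ [LR].

For an orthogonal projection $P$, let $M_P=(I-P)MP$ and $\hat P=P\oplus P$, and define
$$\rho_P=\operatorname{rank}H_{\hat P}.$$
A *cut* is a projection onto the first $k$ coordinates. A matrix $M$ is quasiseparable of order at most $r$ if $M_P$ and $(M^*)_P$ have rank at most $r$ for every cut. If $A,F,Q$ have orders at most $r_a,r_f,r_q$, then every cut satisfies
$$\rho_P\le t:=2r_a+r_f+r_q .$$

For compact $E\subset\mathbb C^-$, let $\bar E$ be its complex conjugate. The Zolotarev number is
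$$Z_h(E)=\inf_g\ \max_E|g|\,\max_{-\bar E}|1/g|,$$
where $g$ ranges over rational functions of degree at most $h$.

Let $\chi$ be any constant such that $\|g(M)\|\le\chi\max_{W(M)}|g|$ for all matrices $M$ and all rational $g$ without poles in $W(M)$. Crouzeix and Palencia [CP] proved that $\chi=1+\sqrt2$ works. The recent preprints [J, LoS] give $\chi=2$.

**Previous results.** The best bounds I know of when $F$ is not of low rank are those of Massei and Saluzzi [MS]. They assume real data, $W(A)\subset\mathbb C^-$ and $F,Q\ge0$.

* **Main theorem** [MS, Theorem 2.4]. Suppose a convex set $E=\bar E\subset\mathbb C^-$ contains the numerical ranges of $C$ and of the closed-loop matrices of all leading and trailing principal subproblems. Then, for every cut,
$$\sigma_{2th+1}(X_P)\le\chi^2Z_h(E)\|X\|. \tag{2}$$
* **A priori bound** [MS, Corollary 2.8]. If $F=LL^*>0$ and $W(L^{-1}AL)\subset\mathbb C^-$, a bound holds with an explicit $E$, an extra factor $\kappa(F)$, and index $(4r_a+6r_f+2r_q)h+r_f+1$.
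* **Approximation** [MS, Theorem 2.10]. Passing to a single quasiseparable approximant of the $n\times n$ matrix $X$ costs a factor $2\sqrt n$.

The step $t$ in place of $2t$ was known for linear equations [MPR], and for $F=I$ with $A$ symmetric [MS, Remark 3]. When $F$ has low rank, one can reduce to the linear case [KKM].

The conclusion of [MS] raises three questions. Can the step be reduced? What happens when $F$ is singular but not of low rank? Is $\kappa(F)$ needed?

The hypothesis of (2) can fail in very simple cases. For $A=-I_2$, $F=\operatorname{diag}(5,0)$ and $Q=7\cdot\mathbf 1\mathbf 1^T$, we have $X=\mathbf 1\mathbf 1^T$, and $C+C^*$ is indefinite.

## 2. New results

**Theorem 1 (the optimal step).**

(a) Let $X$ be any Hermitian solution of (1). Let $S$ be invertible with $W(S^{-1}CS)\subset E$, where $E\subset\mathbb C^-$ is compact. For every orthogonal projection $P$ and all $j,h\ge1$,
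$$\sigma_{j+h\rho_P}(X_P)\le\chi^2\kappa(S)^2Z_h(E)\,\sigma_j(X_P).$$
If $S^{-1}CS$ is normal, $\chi$ may be replaced by $1$.

(b) Let $r_a,r_f,r_q\ge0$ be any integers and let $0<t'<t$. There is a compact convex set $E=\bar E\subset\mathbb C^-$ for which no bound
$$\sigma_{\lceil t'h\rceil+s}(X_P)\le N\,Z_h(E)\|X\|$$
with constants $N,s$ holds for all $h$, all cuts, and all real triples of orders at most $r_a,r_f,r_q$ that satisfy the hypothesis of (2).

With $S=I$ and $j=1$, part (a) gives (2) with $t$ in place of $2t$, and with no assumption on subproblems. It also improves the corollaries in [MS]:

* If $F=LL^*>0$ and $W(L^{-1}AL)\subset\mathbb C^-$, take $S=L$. Then $L^{-1}CL=L^{-1}AL-Y$, where $Y=L^*XL\ge0$ solves (1) for $(L^{-1}AL,I,L^*QL)$. Testing that equation on a top eigenvector gives $\|Y\|^2\le\|F\|\|Q\|$. So $E=W(L^{-1}AL)+[-\sqrt{\|F\|\|Q\|},0]$ works, with step $t$ instead of $4r_a+6r_f+2r_q$.
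* If $C$ is diagonalizable, let $S$ be an eigenvector matrix. The proof then needs only that $E$ contain the spectrum of $C$.

The remaining theorems need no hypothesis on $W(C)$. For compact convex $\Omega\subset\mathbb C^-$ and $\gamma>0$, let $\mathcal K(\Omega,\gamma)$ be the class of complex triples, of all sizes, with
$$W(A)\subset\Omega,\qquad F,Q\ge0,\qquad \|F\|\|Q\|\le\gamma^2 .$$
For a rectangle $\Omega=[-b,-a]+i[-c,c]$ with $0<a\le b$ and $c\ge0$, put
$$\Lambda=\Big(1+\frac ca\Big)\Big(1+\frac\gamma a\Big)+\log\frac ba .$$

**Theorem 2 (an unconditional bound).** Let $F\ge0$ and let $X\ge0$ be a stabilizing solution of (1). Put
$$\mathcal I=\int_{-2\|H\|}^{2\|H\|}\|(H-i\omega)^{-1}\|\,d\omega .$$
For each $h\ge1$ there is one Hermitian matrix $\tilde X$, real if the data are real, such that
$$\operatorname{rank}\tilde X_P\le h\rho_P\quad\text{for every orthogonal projection }P,$$
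and $0\le\tilde X-X\le\epsilon_h\|X\|I$. In particular, $\sigma_{h\rho_P+1}(X_P)\le\epsilon_h\|X\|$. One may take:

(a) $\epsilon_h=4(1+\|X\|^2)\,\mathcal I^2\,4^{-h/(3\mathcal I)}$ in general;

(b) $\epsilon_h=(4\Lambda)^4e^{-h/(18\Lambda)}$ if the triple lies in $\mathcal K(\Omega,\gamma)$ for the rectangle above.

Part (b) allows $F$ of any rank and involves neither $\kappa(F)$ nor $n$. Part (a) also allows unstable $A$.

For real symmetric $M$, the tensor-train rank of $y^TMy$ at a cut $P$ is at most $\operatorname{rank}M_P+2$ [DK, Theorem 4.2]. So the value function $y^TXy$ is approximated within $\epsilon_h\|X\|\|y\|^2$ with tensor-train ranks at most $th+2$, with no factor $\sqrt n$.

To state sharpness, fix an integer $\rho\ge1$ and define the worst case
$$s_h=\sup\Big\{\frac{\sigma_{h\rho+1}(X_P)}{\|X\|}:\ (A,F,Q)\in\mathcal K(\Omega,\gamma),\ Q\neq0,\ P\text{ a cut with }\rho_P\le\rho\Big\}.$$

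**Theorem 3 ($\Lambda$ is the right parameter).** For a rectangle with $b\ge2a$ and all $h\ge1$,
$$\frac{e^{-1200h/\Lambda}}{108\,\Lambda\,(h+1)^2}\le s_h\le(4\Lambda)^4e^{-h/(18\Lambda)} .$$

Thus the worst-case $\epsilon$-rank of an off-diagonal block has order $\rho\Lambda\log(1/\epsilon)$, with absolute constants, once $\epsilon$ is below a fixed power of $1/(2\Lambda)$. In particular, linear growth in $\gamma/a$ is unavoidable even for Hermitian $A$.

**Theorem 4 (the exact rate).** Let $\Omega\subset\mathbb C^-$ be nonempty, compact and convex. Let $E=E(\Omega,\gamma)$ be the set of closed-loop eigenvalues of the $2\times2$ triples in $\mathcal K(\Omega,\gamma)$. There is $N=N(\Omega,\gamma)$ such that, for all $h,\rho\ge1$,
$$N^{-1}h^{-8}Z_h(E)\le s_h\le N h^{20}Z_h(E).$$
In particular, $\lim s_h^{1/h}=\lim Z_h(E)^{1/h}$.

**A correction.** For Sylvester equations $AX+XB=Q$, [MS, Theorem 2.3] states a Zolotarev bound with index $(r_a+r_b)h+r_q+1$. This conflicts with Theorem 1(b), and it is incorrect. Take $A=B=-\operatorname{diag}(1,2,3,4)$ and $Q=\mathbf 1\mathbf 1^T$. Letting $h\to\infty$ would force the $2\times2$ off-diagonal block of the Cauchy matrix $X$ to be singular, which it is not. Case (i) of [MS, Theorem 2.10] relies on that statement; (2) does not.

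## 3. Preliminaries

Write $[P,M]=PM-MP$. For Hermitian $M$ we have $[P,M]=M_P^*-M_P$. So the nonzero singular values of $[P,M]$ are those of $M_P$, each repeated twice.

Let $\mathcal M=\begin{bmatrix}Q&A^*\\A&-F\end{bmatrix}$ and $J=\begin{bmatrix}0&I\\-I&0\end{bmatrix}$. Then $\mathcal M$ is Hermitian, $H=J\mathcal M$, and $J$ commutes with $\hat P$. Hence
$$\operatorname{rank}[\hat P,H]=\operatorname{rank}[\hat P,\mathcal M]=2\rho_P. \tag{3}$$

With $\Sigma=\begin{bmatrix}I&0\\X&I\end{bmatrix}$, equation (1) gives
$$\Sigma^{-1}H\Sigma=\begin{bmatrix}C&-F\\0&-C^*\end{bmatrix}. \tag{4}$$
For stabilizing $X$, the eigenvalues of $C$ are therefore those of $H$ in $\mathbb C^-$. Also $(C-z)^{-1}=[I\ \ 0](H-z)^{-1}\begin{bmatrix}I\\X\end{bmatrix}$, so
$$\|(C-z)^{-1}\|\le(1+\|X\|^2)^{1/2}\|(H-z)^{-1}\|. \tag{5}$$

Suppose $W(A)\subset\{\Re z\le-a\}$ and $F,Q\ge0$. Testing (1) on a top eigenvector of the stabilizing solution gives
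$$\|X\|\le\|Q\|/(2a). \tag{6}$$

The scaling $(F,Q,X)\mapsto(sF,Q/s,X/s)$ preserves $C$, $\rho_P$ and relative errors. So we may assume that a triple in $\mathcal K(\Omega,\gamma)$ is *normalized*: $\|F\|,\|Q\|\le\gamma$.

The first lemma is the argument of Beckermann and Townsend [BT].

**Lemma 5.** Suppose $C^*D+DC$ has rank at most $k$. Let $g$ be rational of degree at most $h$, with no poles on the spectrum of $C$ and no zeros on that of $-C^*$. Then
$$\sigma_{j+hk}(D)\le\|(1/g)(-C^*)\|\,\|g(C)\|\,\sigma_j(D).$$

*Proof.* Write $g=p/q$ in lowest terms. There are polynomials $\phi_l$ with $p(x)q(y)-q(x)p(y)=(x-y)\sum_{l=0}^{h-1}x^l\phi_l(y)$. Hence
$$p(-C^*)Dq(C)-q(-C^*)Dp(C)=-\sum_{l=0}^{h-1}(-C^*)^l(C^*D+DC)\phi_l(C).$$
So $D-(1/g)(-C^*)\,D\,g(C)$ has rank at most $hk$. Apply Weyl's inequality. ∎

A *Blaschke product* is a function $\beta(z)=\prod_k\frac{z-w_k}{z+\bar w_k}$ with all $w_k\in\mathbb C^-$. For compact $K\subset\mathbb C^-$, let $\mu_h(K)$ be the infimum of $\max_K|\beta|$ over Blaschke products of degree at most $h$.

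For distinct $z_0,\dots,z_h\in\mathbb C^-$, put
$$\Xi=\operatorname{diag}(z_j),\qquad u_j=\sqrt{2|\Re z_j|},\qquad G_{jk}=\frac{-u_ju_k}{\bar z_j+z_k}. \tag{7}$$
Then $\Xi^*G+G\Xi=-uu^*$. The matrix $G$ is the Gram matrix of the independent unit vectors $u_je^{z_js}\in L^2(0,\infty)$. So $G>0$ and $\|G\|\le h+1$.

**Lemma 6.** Let $K\subset\mathbb C^-$ be compact and infinite.

(i) There are $z_0,\dots,z_h\in K$ with $\lambda_{\min}(G)\ge\mu_h(K)^2/(h+1)$.

(ii) $Z_h(K)\le\mu_h(K)^2\le(h+1)^2Z_h(K)$.

(iii) $\mu_h([-b,-1])^2\ge e^{-\pi^2h/\log b}$ for $b>1$, and $\mu_h(-\delta+i[-\ell,\ell])^2\ge e^{-2\pi\delta h/\ell}$ for $\delta,\ell>0$.

*Proof.* (i) We use Fekete points. Cauchy's determinant formula gives
$$\det G=\prod_{j<k}\Big|\frac{z_j-z_k}{z_j+\bar z_k}\Big|^2 .$$
Choose the points in $K$ to maximize this. Let $\beta_j$ be the Blaschke product with zeros $z_k$, $k\ne j$. Maximality gives $|\beta_j(z_j)|=\max_K|\beta_j|\ge\mu_h(K)$. Cramer's rule gives $(G^{-1})_{jj}=|\beta_j(z_j)|^{-2}$. Now use $\lambda_{\min}(G)\ge1/\operatorname{tr}G^{-1}$.

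(ii) The first inequality follows from $|\beta(-\bar z)|=1/|\beta(z)|$. The second follows from (i), because Lemma 5 gives $\lambda_{\min}(G)\le Z_h(K)\|G\|$.

(iii) Let $\psi(z)=\log\big|\frac{z+\bar w}{z-w}\big|$ with $w\in\mathbb C^-$. It is nonnegative on $\mathbb C^-$, and
$$\int_0^\infty\psi(-x)\frac{dx}x\le\int_0^\infty\log\Big|\frac{x+|w|}{x-|w|}\Big|\frac{dx}x=\frac{\pi^2}2,$$
$$\int_{\mathbb R}\psi(-\delta+i\omega)\,d\omega=2\pi\min(\delta,|\Re w|)\le2\pi\delta .$$
Average $\log|\beta|$ over the two sets against the probability measures $dx/(x\log b)$ and $d\omega/(2\ell)$, respectively. ∎

## 4. Proof of Theorem 1

**(a)** As in displacement-rank theory, we use the product rule for $[P,\cdot]$. Applying it to (1) shows that $D=[P,X]$ satisfies
$$C^*D+DC=-\big([P,Q]+[P,A^*]X+X[P,A]-X[P,F]X\big)=-[I\ \ X]\,[\hat P,\mathcal M]\begin{bmatrix}I\\X\end{bmatrix}.$$
By (3), the right side has rank at most $2\rho_P$. Since $\sigma_j(X_P)=\sigma_{2j-1}(D)$, Lemma 5 gives
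$$\sigma_{j+h\rho_P}(X_P)=\sigma_{2j-1+2h\rho_P}(D)\le\|(1/g)(-C^*)\|\,\|g(C)\|\,\sigma_j(X_P).$$
The two norms are at most $\chi\kappa(S)\max_{-\bar E}|1/g|$ and $\chi\kappa(S)\max_E|g|$. The factor $\chi$ is not needed in the normal case. Take the infimum over $g$.

**(b)** Fix $0<\eta<1/12$. Let $E_0=[-2,-1]$ and $E_\eta=\{z:\operatorname{dist}(z,E_0)\le12\eta\}$. For $m\ge1$, take the real $\Xi,u,G$ given by Lemma 6(i) for $m+1$ points of $E_0$.

Put $\theta=\eta/(8(m+1))$. Choose signs $\varepsilon_1,\dots,\varepsilon_t$, of which $r_q+r_a$ are positive and $r_f+r_a$ are negative. With $\mathbf 1=(1,1)^T$, define
$$D=I_2\otimes I_t\otimes\Xi,\qquad v_l=\sqrt\theta\;\mathbf 1\otimes e_l\otimes u,\qquad X=I+\theta\,\mathbf 1\mathbf 1^T\otimes\operatorname{diag}(\varepsilon_l)\otimes G .$$
Then
$$DX+XD-2D+\sum_l\varepsilon_lv_lv_l^T=0. \tag{8}$$
Distribute the $v_l$ with positive sign among matrices $V_q,V_+$, with $r_q,r_a$ columns. Distribute the others among $V_f,V_-$, with $r_f,r_a$ columns. Set
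$$Q=-2D+V_qV_q^T,\qquad F=X^{-1}V_fV_f^TX^{-1},$$
$$A=D+\tfrac12X^{-1}(V_++V_-)(V_+-V_-)^T .$$
Since $A^TX+XA=DX+XD+V_+V_+^T-V_-V_-^T$, equation (8) is exactly (1). Since $D$ is diagonal, the quasiseparable orders are at most $r_a,r_f,r_q$.

The $v_l$ are orthogonal, $\|v_l\|^2\le\eta$, and $\|X-I\|\le\eta/4$. Hence
$$\|A-D\|\le2\eta,\qquad 0\le F\le2\eta I,\qquad 0\le Q\le5I .$$
By (6) with $a=1/2$, the stabilizing solution of every principal subproblem has norm at most $5$. Also $\|X\|\le5$. So every closed-loop matrix, including $C$, is within $12\eta$ of the corresponding principal submatrix of $D$. Thus $X$ is stabilizing, and the hypothesis of (2) holds with $E=E_\eta$.

At the middle cut, the off-diagonal block of $X$ is $\theta\operatorname{diag}(\varepsilon_l)\otimes G$. By Lemma 6,
$$\sigma_{t(m+1)}(X_P)\ge\frac{\eta\,Z_m(E_0)}{8(m+1)^2}. \tag{9}$$

Zolotarev numbers are submultiplicative, so $R_\eta=\lim_hZ_h(E_\eta)^{1/h}$ exists and equals $\inf_hZ_h(E_\eta)^{1/h}$. Lemma 6 gives $R_0>0$, and $Z_1(E_0)<1$ gives $R_0<1$. Continuity of each fixed rational function then gives $R_\eta\to R_0$ as $\eta\to0$.

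Choose $\eta$ with $R_\eta^{t/t'}<R_0$. Apply the proposed bound with $h=\lfloor(t(m+1)-s)/t'\rfloor$, combine it with (9), and take $m$-th roots. As $m\to\infty$ we get $R_0\le R_\eta^{t/t'}$, a contradiction. ∎

## 5. Proof of Theorem 2

The approximant comes from the Cayley subspace iteration studied by Lin and Simoncini [LiS]. We start it above the solution, which gives a one-sided error bound, and we track ranks by commutators.

**Proposition 7.** Let $F\ge0$, let $X\ge0$ be stabilizing, and let $\beta$ be a Blaschke product of degree at most $h$. There is a Hermitian $\tilde X$ with
$$0\le\tilde X-X\le\|X\|\,\beta(C)^*\beta(C)$$
and $\operatorname{rank}\tilde X_P\le h\rho_P$ for all orthogonal projections $P$. It is real if the data are real and the zeros of $\beta$ are symmetric under conjugation.

*Proof.* Start from $Y=\|X\|I$ and perform one step for each zero $w$ of $\beta$. Given $Y=X+\Delta$ with $\Delta\ge0$, put
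$$B=(C-w)(C+\bar w)^{-1},\qquad \Phi=2|\Re w|\,(C+\bar w)^{-1}F(C+\bar w)^{-*}\ge0,$$
$$\Delta^+=B^*\Delta(I+\Phi\Delta)^{-1}B,\qquad Y^+=X+\Delta^+ .$$
Since $\Delta(I+\Phi\Delta)^{-1}=\Delta^{1/2}(I+\Delta^{1/2}\Phi\Delta^{1/2})^{-1}\Delta^{1/2}$, we have $0\le\Delta^+\le B^*\Delta B$. Initially $0\le\Delta\le\|X\|I$. So the final iterate $\tilde X$ satisfies the error bound.

Assume first that no zero of $\beta$ is an eigenvalue of $C$. Let
$$T=(H-w)^{-1}(H+\bar w)=I+2\Re w\,(H-w)^{-1}.$$
By (4),
$$\Sigma^{-1}T\Sigma=\begin{bmatrix}B^{-1}&B^{-1}\Phi\\0&B^*\end{bmatrix}.$$
Therefore, with the invertible matrix $U=B^{-1}(I+\Phi\Delta)$,
$$T\begin{bmatrix}I\\Y\end{bmatrix}=\begin{bmatrix}I\\Y^+\end{bmatrix}U. \tag{10}$$
Apply $V\mapsto\hat PV-VP$ to (10) and multiply on the left by $[-Y^+\ \ I]$. The term containing $[P,U]$ vanishes, leaving
$$[P,Y^+]\,U=[-Y^+\ \ I]\left([\hat P,T]\begin{bmatrix}I\\Y\end{bmatrix}+T\begin{bmatrix}0\\ {[P,Y]}\end{bmatrix}\right).$$
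By (3), the matrix $[\hat P,T]=-2\Re w\,(H-w)^{-1}[\hat P,H](H-w)^{-1}$ has rank $2\rho_P$. So each step raises $\operatorname{rank}[P,Y]$ by at most $2\rho_P$. Initially $[P,Y]=0$, and hence
$$2\operatorname{rank}\tilde X_P=\operatorname{rank}[P,\tilde X]\le2h\rho_P .$$

By (10), the graph of $\tilde X$ is the image of the graph of $\|X\|I$ under $(1/\beta)(H)$. This gives the statement about real data.

In general, shift all zeros by a small real number and let the shift tend to $0$. The recursion for $\Delta$ is continuous in the zeros. The rank bounds and reality pass to the limit. ∎

**Proof of Theorem 2(a).** Let $R=\|H\|$ and $\delta(\omega)=\sigma_{\min}(H-i\omega)$. This function is positive and $1$-Lipschitz, with $|\omega|-R\le\delta(\omega)\le|\omega|+R$. In particular, $\mathcal I\ge2\log3$.

An eigenvalue $x+i\omega$ of $C$ has modulus at most $R$ and satisfies $x\le-\delta(\omega)$. So the spectrum of $C$ lies inside the boundary $\Gamma$ of
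$$\{x+i\omega:\ |\omega|\le2R,\ -2R\le x\le-\delta(\omega)/2\}.$$
On the curved side, $|dz|\le\frac{\sqrt5}2d\omega$ and $\|(H-z)^{-1}\|\le2/\delta(\omega)=1/|\Re z|$. The three straight sides have total length at most $7R$, and on them $\|(H-z)^{-1}\|\le1/R$. Hence
$$\frac1{2\pi}\int_\Gamma\|(H-z)^{-1}\|\,|dz|\le\frac{\sqrt5\,\mathcal I+7}{2\pi}\le\mathcal I. \tag{11}$$

The length of $\Gamma$ in the hyperbolic metric $|dz|/|\Re z|$ is $\ell\le\sqrt5\,\mathcal I+2\log4+2$. Place $m=\lceil\ell/2\rceil\le3\mathcal I$ points on $\Gamma$, equally spaced in hyperbolic arc length and starting at $-2R$. For real data they are symmetric under conjugation. Let $\beta_0$ be the Blaschke product with these zeros.

Points $z,w$ at hyperbolic distance $d$ satisfy $\big|\frac{z-w}{z+\bar w}\big|=\tanh(d/2)$. Every point of $\Gamma$ is within distance $1$ of a zero, so $|\beta_0|\le\tanh\frac12<\frac12$ on $\Gamma$.

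Take $\beta=\beta_0^k$ with $k=\lfloor h/m\rfloor\ge h/(3\mathcal I)-1$. Cauchy's formula, (5) and (11) give
$$\|\beta(C)\|^2\le(1+\|X\|^2)\,\mathcal I^2\,4^{-k}.$$
Apply Proposition 7. ∎

**Lemma 8.** If $0\le F,Q\le\gamma I$ and $0<d\le\sigma_{\min}(A-i\omega)$, then
$$\|(H-i\omega)^{-1}\|\le\frac2d+\frac\gamma{d^2}.$$

*Proof.* Let $A_\omega=A-i\omega$, and let $(H-i\omega)v=f$ with $v=(x,y)$. Then
$$A_\omega x-Fy=f_1,\qquad -Qx-A_\omega^*y=f_2 .$$
Multiply these equations by $y^*$ and $x^*$, add, and take real parts. The terms with $A_\omega$ cancel, so $y^*Fy+x^*Qx\le\|v\|\|f\|$. Hence $\|(Fy,Qx)\|^2\le\gamma\|v\|\|f\|$, and
$$d\|v\|\le\|f\|+\sqrt{\gamma\|v\|\|f\|}\le\|f\|+\frac d2\|v\|+\frac\gamma{2d}\|f\| .$$
Rearranging gives the claim. ∎

**Proof of Theorem 2(b).** Normalize the triple. Then $R=\|H\|\le b+c+\gamma$, and (6) gives $1+\|X\|^2\le\Lambda^2$. Lemma 8 applies with $d^2=a^2+(|\omega|-c)_+^2$. Integrating,
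$$\mathcal I\le\frac{4c}a+\frac{2c\gamma}{a^2}+\frac{\pi\gamma}a+4\operatorname{arsinh}\frac{2R}a .$$
Moreover,
$$\operatorname{arsinh}\frac{2R}a\le\log\frac{5(b+c+\gamma)}a\le\log5+\log\frac ba+\frac{c+\gamma}a .$$
Thus $\mathcal I\le8\Lambda$. Insert this in (a) and use $(\log4)/24>1/18$. ∎

## 6. Proof of Theorem 3

The next proposition turns closed-loop eigenvalues of $2\times2$ problems into large off-diagonal singular values.

For lower bounds on $s_h$ it suffices to treat $\rho=1$. Indeed, a direct sum of $\rho$ copies of an example stays in the class and repeats each singular value $\rho$ times. A permutation turns the resulting coordinate projection into a cut.

**Proposition 9.** Let $\Omega\subset\{\Re z\le-a\}$ and $0<\theta<\gamma$. Let $K$ be compact and infinite.

(i) If $K\subset\Omega$, then $s_h\ge\dfrac{\mu_h(K)^2}{2(h+1)^2}$.

(ii) If $K\subset E(\Omega,\gamma-\theta)$ and $\nu=\max_K|\Re z|$, then
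$$s_h\ge\frac{a\,\mu_h(K)^2}{2\nu\gamma(h+1)^2(1/\theta+\gamma/a^2)} .$$

*Proof.* Take $z_0,\dots,z_h\in K$ from Lemma 6(i), with $\Xi,u,G$ as in (7).

(i) Take $A=I_2\otimes\Xi$, $F=0$ and $Q=\mathbf 1\mathbf 1^T\otimes uu^*$. Then $X=\mathbf 1\mathbf 1^T\otimes G$ has norm at most $2(h+1)$. At the middle cut, $\rho_P=1$ and the off-diagonal block of $X$ is $G$.

(ii) For each $j$, choose a normalized $2\times2$ triple in $\mathcal K(\Omega,\gamma-\theta)$ with closed-loop eigenvalue $z_j$. Let $(A_0,F_0,Q_0)$ be their direct sum, with solution $X_0$ and closed-loop matrix $C_0$. Then $C_0x_j=z_jx_j$ for orthonormal vectors $x_0,\dots,x_h$.

Put $p=\sum_ju_jx_j$ and $\eta=\theta/\|p\|^2$. Let $X_0+\Delta$ be the stabilizing solution for $(A_0,F_0,Q_0+\eta pp^*)$. Its closed-loop matrix $C_1=C_0-F_0\Delta$ satisfies
$$C_1^*\Delta+\Delta C_1=-\eta pp^*-\Delta F_0\Delta. \tag{12}$$
We compare $\Delta$ with
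$$L=\int_0^\infty e^{C_0^*s}pp^*e^{C_0s}\,ds,\qquad\text{for which } x_j^*Lx_k=G_{jk}.$$

First we prove a form of Kalman's return-difference inequality:
$$\|(i\omega-C_0)^{-1}F_0^{1/2}\|\le\sqrt\gamma/a\qquad(\omega\in\mathbb R). \tag{13}$$
Suppose $(i\omega-C_0)x=F_0^{1/2}v$, and put $k=F_0^{1/2}X_0x$. The identity $C_0^*X_0+X_0C_0=-Q_0-X_0F_0X_0$ gives $2\Re\,k^*v\ge\|k\|^2$, that is, $\|v-k\|\le\|v\|$. Since $(i\omega-A_0)x=F_0^{1/2}(v-k)$, (13) follows.

Now fix a vector $\xi$, and let $x(s)=e^{C_1s}\xi$ and $v(s)=F_0^{1/2}\Delta x(s)$. By (12),
$$\xi^*\Delta\xi=\eta\|p^*x\|_{L^2}^2+\|v\|_{L^2}^2 .$$
Also $x'=C_0x-F_0^{1/2}v$. Variation of constants, Plancherel's theorem and (13) give
$$(\xi^*L\xi)^{1/2}\le\|p^*x\|_{L^2}+\frac{\|p\|\sqrt\gamma}a\|v\|_{L^2}.$$
By Cauchy–Schwarz, $L\le\|p\|^2(1/\theta+\gamma/a^2)\,\Delta$. Since $\|p\|^2\le2\nu(h+1)$, we obtain
$$\sigma_{h+1}(\Delta)\ge\frac{\mu_h(K)^2}{2\nu(h+1)^2(1/\theta+\gamma/a^2)} .$$

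Finally, take
$$A=I_2\otimes A_0,\qquad F=I_2\otimes F_0,\qquad Q=I_2\otimes Q_0+\tfrac\eta2\,\mathbf 1\mathbf 1^T\otimes pp^* .$$
This is a normalized triple in $\mathcal K(\Omega,\gamma)$. Diagonalizing $\mathbf 1\mathbf 1^T$ shows that
$$X=I_2\otimes X_0+\tfrac12\mathbf 1\mathbf 1^T\otimes\Delta .$$
At the middle cut, $\rho_P=1$ and the off-diagonal block of $X$ is $\Delta/2$. By (6), $\|X\|\le\gamma/(2a)$, and (ii) follows. ∎

Next we show that singular $F$ and $Q$ can move closed-loop eigenvalues close to the imaginary axis, even when $A$ is Hermitian.

**Lemma 10.** Let $A=\frac12\begin{bmatrix}-3&1\\1&-3\end{bmatrix}$, so that $W(A)=[-2,-1]$. For $0<\delta\le1$ and $|\omega|\le1$ there are $F,Q\ge0$ with $\|F\|\|Q\|\le(27/\delta)^2$ for which $\lambda=-\delta+i\omega$ is a closed-loop eigenvalue.

*Proof.* Let $x=(1,0)^T$ and $y=(1,3-2i\omega)^T$. Then $y^*x=1$ and $y^*(A-i\omega)x=0$. So the vectors $f=(A-\lambda)x$ and $q=-(A+\lambda)y$ satisfy $y^*f=x^*q=\delta$.

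Put $F=ff^*/\delta$ and $Q=qq^*/\delta$. Then $Fy=f$ and $Qx=q$, which says that $(x,y)$ is an eigenvector of $H$ for $\lambda$. Finally, $\|f\|^2\le5$ and $\|q\|^2\le10\cdot14$, and $700<27^2$. ∎

**Proof of Theorem 3.** The upper bound is Theorem 2(b). For the lower bound, divide $A,F,Q$ by $a$, so that $a=1$ and $b\ge2$. Put
$$L_1=\frac{\log b}{\pi^2},\qquad L_2=\frac c{2\pi},\qquad L_3=\frac{\gamma(1+c)}{108\pi}.$$
We claim that
$$s_h\ge\frac{e^{-h/L_k}}{108\Lambda(h+1)^2} \tag{14}$$
holds for $k=1$, for $k=2$ if $c>0$, and for $k=3$ if $\gamma\ge54$.

For $k=1,2$, use Proposition 9(i) and Lemma 6(iii) with $K=[-b,-1]$ and $K=-1+i[-c,c]$.

For $k=3$, put $\delta=54/\gamma$. Adding $i\tau I$ to $A$ adds $i\tau I$ to $H$. Using this for $|\tau|\le c$, Lemma 10 shows that
$$K=-\delta+i[-1-c,1+c]\subset E(\Omega,\gamma/2).$$
Apply Proposition 9(ii) with $\theta=\gamma/2$, and then Lemma 6(iii). Since $2\nu\gamma=108$ and $2/\gamma+\gamma\le\Lambda$, we get (14).

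If $\gamma\ge54$, then $\Lambda\le\pi^2L_1+110\pi L_3$. If $\gamma<54$, then
$$\Lambda\le55+55c+\log b\le81\pi^2L_1+110\pi L_2 .$$
In both cases some admissible $L_k$ is at least $\Lambda/1200$. ∎

**Remark.** The examples are quasiseparable at every cut, with $t\le\rho+4$. Indeed, $A$ and $F$ are block diagonal with blocks of size at most $2$, and $Q$ is such a matrix plus one of rank $\rho$.

Replacing each complex entry by its real $2\times2$ representation doubles ranks and repeats singular values. So for even $\rho$ and $\Omega=\bar\Omega$, the lower bounds in Theorems 3 and 4 also hold for real data.

## 7. Proof of Theorem 4

Below, $N$ denotes constants that depend only on $\Omega$ and $\gamma$. Let $\gamma'\in[\gamma/2,\gamma]$ and $E'=E(\Omega,\gamma')\subset E$.

**Step 1: $E'$ is compact, connected and not a point.** The normalized $2\times2$ triples in $\mathcal K(\Omega,\gamma')$ form a compact convex set, and their Hamiltonians have no imaginary eigenvalues. So $E'$ is a compact subset of $\mathbb C^-$.

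Fix $\lambda_0\in\Omega$. Join any such triple by a segment to $(\lambda_0I,0,0)$, and follow an eigenvalue continuously. This joins each point of $E'$ to $\lambda_0$ within $E'$. The triples $(\lambda_0I,sI,sI)$ give the eigenvalues $-\sqrt{(\Re\lambda_0)^2+s^2}+i\Im\lambda_0$, so $E'$ is not a point.

Fix $\tau>0$ with $\operatorname{diam}E(\Omega,\gamma/2)\ge2\tau$ and $E\subset\{\Re z\le-2\tau\}$. Put $\varepsilon=\tau/(4h^3)$.

**Step 2: a dimension-free resolvent bound.** For every normalized triple in $\mathcal K(\Omega,\gamma')$ of size $n\ge2$, and every $z$ with $\operatorname{dist}(z,E)\le\tau$,
$$\sigma_{\min}(H-z)\ge N^{-1}\operatorname{dist}(z,E')^2. \tag{15}$$

The argument is in the spirit of the quadratic numerical range [LT]. Given $v=(x,y)$, choose an $n\times2$ isometry $V$ whose range contains $x$ and $y$, and put $\hat V=V\oplus V$. Then $H_V=\hat V^*H\hat V$ is the Hamiltonian of $(V^*AV,V^*FV,V^*QV)$, a normalized $2\times2$ triple in the same class. Hence
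$$\|(H-z)v\|\ge\|(H_V-z)\hat V^*v\|\ge\frac{|\det(H_V-z)|}{\|H_V-z\|^3}\,\|v\| .$$
Two eigenvalues of $H_V$ lie in $E'$. The other two lie in $-\overline{E'}$, at distance at least $2\tau$ from $z$. Since $\|H_V-z\|\le N$, (15) follows.

**Step 3: a Bernstein-type inequality.** If $\beta$ is a Blaschke product of degree at most $h$ and $\operatorname{dist}(z,E')\le\varepsilon$, then
$$|\beta(z)|\le9\max_{E'}|\beta|. \tag{16}$$

By Step 1, for each $r\in[\varepsilon,\tau/h]$ there is $\zeta_r\in E'$ with $|\zeta_r-z|=r$. Let $w_k$ be the zeros of $\beta$, and put $p(r)=\prod_k(|z-w_k|-r)$. We have
$$|\zeta_r-w_k|\ge\big||z-w_k|-r\big|,\qquad |\zeta_r+\bar w_k|\le(1+1/h)\,|z+\bar w_k| ,$$
where the second inequality uses $|z+\bar w_k|\ge\tau$. Thus
$$|\beta(\zeta_r)|\ge\frac{|p(r)|}{e\prod_k|z+\bar w_k|}.$$
The endpoints of $[\varepsilon,\tau/h]$ have ratio $4h^2$, so Chebyshev's extremal inequality gives
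$$|p(0)|\le\Big(\frac{2h+1}{2h-1}\Big)^h\max_{[\varepsilon,\tau/h]}|p|\le3\max_{[\varepsilon,\tau/h]}|p| .$$
Since $3e<9$, (16) follows.

**Step 4: the upper bound.** Take a square grid of side $\varepsilon/3$. Let $U$ be the union of the closed squares that meet $E$ and of their eight neighbours. Its boundary has length at most $N/\varepsilon$. Each boundary point is at distance between $\varepsilon/3$ and $\varepsilon$ from $E$.

For a normalized triple in $\mathcal K(\Omega,\gamma)$, the spectrum of $C$ lies in $E$: apply the compression of Step 2 to an eigenvector of $H$. Use Cauchy's formula on $\partial U$, together with (5), (6), and (15), (16) for $\gamma'=\gamma$. This gives
$$\|\beta(C)\|\le N\varepsilon^{-3}\max_E|\beta| .$$
Proposition 7 and Lemma 6(ii) now yield
$$s_h\le Nh^{18}\mu_h(E)^2\le Nh^{20}Z_h(E).$$

**Step 5: the lower bound.** Let $\theta=\theta_0h^{-6}$ with $0<\theta_0\le\gamma/2$, and take $\gamma'=\gamma-\theta$.

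Each $z\in E$ is an eigenvalue of the Hamiltonian of a normalized $2\times2$ triple. Multiplying $F$ and $Q$ by $\gamma'/\gamma$ changes that Hamiltonian by at most $\theta$ in norm. So (15) gives $\operatorname{dist}(z,E')^2\le N\theta$. Choose $\theta_0$, independently of $h$, so small that $N\theta\le\varepsilon^2$. Then (16) gives $\mu_h(E)\le9\mu_h(E')$.

Proposition 9(ii) with $K=E'$, followed by Lemma 6(ii), yields
$$s_h\ge N^{-1}\theta\,h^{-2}\mu_h(E')^2\ge N^{-1}h^{-8}Z_h(E).$$
The limit of $Z_h(E)^{1/h}$ exists by submultiplicativity, which completes the proof. ∎
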